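\documentclass{article}
\usepackage{amsfonts,amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}

\begin{document}
\title{Short Proofs for Red-Blue Arithmetic Progressions in Cyclic Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Call $(a,b)$ findable if, for large primes $p$, every colouring of $\Z/p\Z$ with a positive proportion of both red and blue has an arithmetic progression made of $a$ red terms followed by $b$ blue ones. Mandache proved that $(2,k)$ is findable for every $k$, and that $(14,14)$ and $(3,30000)$ are not.

We give short proofs of all three statements. The first follows from Szemer\'edi's Theorem by a maximum principle in a single interval. The other two come from one fractal construction, which also lowers $30000$ to $9000$.
\end{abstract}

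\section{Introduction}
Our starting point is Szemer\'edi's Theorem \cite{szemeredi}.

\begin{theorem}\label{sz}
Given $\delta>0$ and a positive integer $k$, if $N$ is large enough then every subset of $\{1,\dots,N\}$ with at least $\delta N$ elements contains a $k$-term arithmetic progression with non-zero common difference.
\end{theorem}

Mandache \cite{mandache} asked how far this extends to progressions that change colour once. In a red-blue colouring, an \emph{$(a,b)$-AP} is an arithmetic progression with non-zero common difference consisting of $a$ red terms and then $b$ blue terms. The pair $(a,b)$ is \emph{findable} if, for each $\delta>0$ and all sufficiently large primes $p$, an $(a,b)$-AP occurs in every colouring of $\Z/p\Z$ that uses each colour at least $\delta p$ times. Swapping $a$ and $b$, or decreasing either, preserves findability.

It is shown in \cite{mandache} that $(2,k)$ is findable for all $k$, and that two red elements suffice in place of a positive proportion. It is also shown there that $(14,14)$ and $(3,30000)$ are not findable. We know of no other proofs of these results, and our purpose is to give simpler ones. We assume only Dirichlet's approximation theorem and Theorem~\ref{sz}. The latter cannot be avoided, since a $(2,k)$-AP contains a blue progression of length $k$.

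Section~\ref{2k} treats $(2,k)$. Like Mandache, we study the red points near a longest blue progression. Our Lemmas~\ref{few} and~\ref{gcd} are shortened forms of Lemma~1 and Claims~1 and~2 of \cite{mandache}. The new step is Lemma~\ref{rigid}, a maximum principle that replaces the whole theory of ``extendable tables'' (Corollary~1, Lemmas~2 and~3 and Proposition~1 there). It is modelled on a folklore proof that a finite set $\{0,1\}\subset X\subset[0,1]$ is rational if each of its points other than $0$ and $1$ is the average of two others. Rounding by simultaneous approximation so as to preserve linear relations is a standard device; see for example \cite[Lemma~1]{lp}.

Sections~\ref{14} and~\ref{3} treat $(14,14)$ and $(3,9000)$. Three ingredients come from \cite{mandache}: the subdivision into fifths, the count in Lemma~\ref{thirteen}, and the use of the ratio $2/3$ in Lemma~\ref{clusters}. For $(14,14)$ we insert a long red arc, which disposes of four of the five original cases. For $(3,9000)$ we reuse the same subdivision with unequal pieces and inspect the progression at one scale only. This removes the second replacement rule, the four-part induction and the descent arguments of \cite{mandache}.

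\section{Finding $(2,k)$}\label{2k}
Fix $k\ge1$ and a prime $q$. Suppose that $\Z/q\Z$ is coloured with at least two reds, at least one blue, and no $(2,k)$-AP. Take a longest blue progression with non-zero common difference, and say it has $d-1$ terms. There are two reds, so $d<q$. After an affine change of variable the progression is $1,\dots,d-1$, and by maximality $0$ and $d$ are red. Lift the colouring periodically to $\Z$. It has two properties.
\begin{itemize}
\item[(A)] Every $d$-term progression whose common difference is not divisible by $q$ contains a red. In particular, consecutive reds are at most $d$ apart.
\item[(B)] If $x$ and $y$ are red, then $y+t(y-x)$ is red for some $t\in\{1,\dots,k\}$.
\end{itemize}
Let $L$ be the least red with $L\ge 2kd$, so that $L<(2k+1)d$. Let $S$ be the set of reds in $[0,L]$.

The plan is to bound $d$ in terms of $k$. We show that $S$ is small, deduce that the fractions $s/L$ with $s\in S$ have a small common denominator, and then show that their least common denominator is $L$.

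\begin{lemma}\label{few}
We have $|S|\le n$, where $n=2(k+2)^{2k^2}$.
\end{lemma}
\begin{proof}
Let $N(u)$ be the number of reds in $[0,u]$, and let $u\ge d$. Suppose that $r$ is the first red in $(u,u+d/k]$ and $s$ is another. By (B), some $z=r-t(s-r)$ with $1\le t\le k$ is red. Since $r-d<z<r$, it lies in $[0,u]$. The pair $(t,z)$ determines $s$, so
\[ N(u+d/k)\le N(u)+1+kN(u)\le (k+2)N(u). \]
Start from $N(d)=2$ and apply this $2k^2$ times.
\end{proof}

Dirichlet's theorem states that for any $n$ reals $\theta_i$ and any positive integer $Q$, there is an integer $1\le m\le Q^n$ such that every $m\theta_i$ is at distance less than $1/Q$ from an integer.

\begin{lemma}\label{rigid}
There is an integer $1\le m\le(2k+2)^n$ such that $L\mid ms$ for all $s\in S$.
\end{lemma}
\begin{proof}
By Lemma~\ref{few} and Dirichlet's theorem, some $m$ in this range satisfies
\[ ms/L\equiv e(s)\pmod 1,\qquad |e(s)|<\frac1{2k+2}\qquad(s\in S). \]
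Note that $e(0)=e(L)=0$. Suppose that $M=\max_{s\in S}|e(s)|$ is positive. Among the $y\in S$ with $|e(y)|=M$, choose one closest to $\{0,L\}$. Let $x$ be the red just before $y$ if $y\le L/2$, and the red just after $y$ otherwise. Then $x\in S$ is closer to $\{0,L\}$, so $|e(x)|<M$.

By (B), some $z=y+t(y-x)$ with $1\le t\le k$ is red. By (A) we have $|z-y|\le kd\le L/2$, and the step from $y$ to $z$ is away from the nearer endpoint, so $z\in S$. Now $e(z)-(t+1)e(y)+te(x)$ is an integer of absolute value at most $(2k+2)M<1$, so it is zero. Hence
\[ |e(z)|\ge (t+1)M-t|e(x)|>M, \]
which is impossible. Thus $M=0$.
\end{proof}

\begin{lemma}\label{gcd}
The elements of $S$ have greatest common divisor $1$.
\end{lemma}
\begin{proof}
Suppose that a prime $p$ divides them all. As $d\in S$ we have $p<q$, so $q$ is a red not divisible by $p$. Let $s$ be the least positive red not divisible by $p$, and let $r$ be the red just before it. Then $r\ge L\ge kd$ and $s-r\le d$, so the red $r-t(s-r)$ given by (B) lies in $[0,r)$. Both it and $r$ are multiples of $p$. Therefore $p\mid t$, and so $p\le k$. But now $1,1+p,\dots,1+(d-1)p$ lie in $[0,L]$ and are not multiples of $p$. They are all blue, contrary to (A).
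\end{proof}

Together the lemmas give Theorem~2 of \cite{mandache}.

\begin{theorem}\label{main}
Let $k\ge1$ and $\delta>0$, and let $q$ be a prime that is sufficiently large in terms of $k$ and $\delta$. Every red-blue colouring of $\Z/q\Z$ with at least two red elements and at least $\delta q$ blue elements contains a $(2,k)$-AP.
\end{theorem}
\begin{proof}
If not, Lemmas~\ref{rigid} and~\ref{gcd} give $L\mid m$, so $d\le L\le(2k+2)^n$. Thus there is no blue progression with $(2k+2)^n$ terms. This number depends only on $k$, so Theorem~\ref{sz} is contradicted when $q$ is large.
\end{proof}

\section{Construction for $(14,14)$}\label{14}
We shall colour $\R$ with some period $P$, and give $x\in\Z/p\Z$ the colour of $Px/p$. An $(a,b)$-AP in $\Z/p\Z$ then lifts to one in $\R$. So $(a,b)$ is not findable provided that $\R$ has no $(a,b)$-AP and each colour contains an interval. From now on $d$ denotes a common difference.

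\subsection{Fractal construction}\label{fractal}
Fix $P\ge4$ and $0<\alpha_1<\alpha_2<\alpha_3<\alpha_4<1$. Put $w=\alpha_2-\alpha_1$, and assume that $w\le\alpha_4-\alpha_3$. We define successive generations of closed intervals called \emph{zones}, each with one end marked as its origin. The \emph{coordinates} of a zone are the affine coordinates on $\R$ in which its origin is $0$ and its other end is $1$.

To begin, colour $[1,2]$ blue and $[3,P]$ red. Take as zones $[0,1]$ with origin $1$ and $[2,3]$ with origin $2$, and extend all this with period $P$. To pass to the next generation, do the following in the coordinates of each zone.
\begin{itemize}
\item Colour $[\alpha_1,\alpha_2]$ red and $[\alpha_3,\alpha_4]$ blue.
\item Form three new zones, its \emph{children}: $[0,\alpha_1]$, $[\alpha_2,\alpha_3]$ and $[\alpha_4,1]$, with origins $0$, $\alpha_3$ and $\alpha_4$ respectively.
\end{itemize}
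The coloured intervals are pairwise disjoint and cover all but a null set. Colour the leftover points red in $[0,1]+P\Z$ and blue in $[2,3]+P\Z$. Since the intervals have full measure, the density of each colour in $\Z/p\Z$ tends to its share of $[0,P]$ as $p\to\infty$.

Each zone lies between two coloured intervals, its \emph{flanks}: a blue one at its origin and a red one at its other end. The initial flanks have length at least $1$. A flank of a child of $Z$ is either a flank of $Z$ or one of the two intervals just coloured, so by induction it has length at least $w|Z|$. Hence, in the coordinates of any zone,
\begin{equation}\label{barriers}
[-w,0]\text{ and }[\alpha_3,\alpha_4]\text{ are blue},\qquad [\alpha_1,\alpha_2]\text{ and }[1,1+w]\text{ are red}.
\end{equation}

The next lemma picks the scale at which to look at a progression.

\begin{lemma}\label{zoom}
Let $a,b\ge1$, and take an $(a,b)$-AP in $\R$ with $|d|\le w$. There are a point $z$ on the closed segment joining its last red and first blue terms, and a zone $Z$ with a child $Y\ni z$, such that in the coordinates of $Z$:
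\begin{itemize}
\item[(i)] the common difference $h$ satisfies $w|Y|<|h|\le w$;
\item[(ii)] no interval in \eqref{barriers} lies between $z$ and a term of the opposite colour to that interval.
\end{itemize}
\end{lemma}
\begin{proof}
The segment is connected, so it has a point $z$ that is interior to no coloured interval. Then $z$ lies in a zone of every generation. These zones are nested, and their lengths decrease from $1$ to $0$. Let $Z$ be the last with $|d|\le w|Z|$, and $Y$ the next. This gives (i). The terms strictly before $z$ are red and those strictly after it are blue. They cannot step over an interval of length at least $w\ge|h|$, which gives (ii).
\end{proof}

\subsection{Proof there is no $(14,14)$-AP}
For the rest of this section $\alpha_i=i/5$, so $w=1/5$.

\begin{lemma}\label{thirteen}
Suppose that an interval consists of a zone, a coloured interval and another zone, each of length $\ell$. Then a monochromatic $14$-term progression inside it has common difference at most $\ell/5$ in absolute value.
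\end{lemma}
\begin{proof}
Cut the interval into fifteen equal closed pieces. One piece in each zone has the wrong colour, so two of the terms share one of the other thirteen.
\end{proof}

\begin{theorem}\label{fourteen}
With $P=6$ there is no $(14,14)$-AP. Hence $(14,14)$ is not findable.
\end{theorem}
\begin{proof}
Suppose there is one. By periodicity we may take $|d|\le3$. The blue terms cannot step over a red interval of length $3$, so they lie in $[0,3]$ up to a shift by a multiple of $P$. Lemma~\ref{thirteen} gives $|d|\le1/5$. Apply Lemma~\ref{zoom} and work in the coordinates of $Z$, where $|h|>1/25$.

If $h>0$, then (ii) puts the red terms in $[0,z]$ and the blue terms in $[z,1]$. So $27h\le1$, which is false. Suppose that $h<0$. By (ii), the red terms lie in $[z,3/5]\subset[0,3/5]$ if $z\le3/5$, and the blue terms lie in $[2/5,z]\subset[2/5,1]$ otherwise. Either way Lemma~\ref{thirteen} gives $|h|\le1/25$, a contradiction.
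\end{proof}

\subsection{Equal densities}
This subsection is not needed for non-findability. It recovers the further remark in \cite{mandache} that both colours may have density tending to $1/2$. Take $P=4$, which is Mandache's colouring up to an affine change of variable. Moving the origin of a zone to its other end swaps the colours of all intervals inside it, so translation by $2$ swaps red and blue. In particular the densities are equal.

Suppose that $x_1,\dots,x_{28}$ is a $(14,14)$-AP. If $d$ can be reduced modulo $4$ to satisfy $|d|\le1$, the proof of Theorem~\ref{fourteen} still applies. Otherwise take $d=2+e$ with $|e|<1$. The points $y_i=x_i-2i$ have common difference $e$, and their colours alternate except that $y_{14}$ and $y_{15}$ agree. So $e\ne0$.

If $|e|\le1/2$, we argue as in case (5) of \cite{mandache}. Take a point between $y_7$ and $y_8$ that lies in zones of all generations, and let $Z$ be the last of these with $|Z|\ge2|e|$. Its flanks have length at least $|Z|$. None of $y_2,\dots,y_{13}$ lies in a flank, since an adjacent term would too. So they all lie in $Z$, giving the contradiction $11|e|\le|Z|<10|e|$.

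If $|e|>1/2$, cut $\R$ into the closed cells $[2j-1,2j]$, which alternate in colour, and the open cells between them. Each cell crossed holds one or two of the $y_i$. A closed cell holds one, unless it holds both $y_{14}$ and $y_{15}$. The colour changes an odd number of times from one closed cell to the next, so an open cell holds two, unless it holds $y_{14}$ or $y_{15}$, in which case it holds one. Exactly one cell is exceptional, and the counts around it read $1,2,1,2,\mathbf2,2$ or $2,1,2,1,\mathbf1,1$. In both cases an open interval of length $3$ holds two more terms than a closed interval of length $3$. This would force $j|e|<3<j|e|$ for some integer $j$.

\section{Construction for $(3,9000)$}\label{3}
\subsection{Fractal construction}
Use the colouring of Section~\ref{fractal} with $P=6$ and
\[ (\alpha_1,\alpha_2,\alpha_3,\alpha_4)=\tfrac1{360}(240,245,246,359). \]
Now $w=1/72$, and in the coordinates of a zone its children have lengths $2/3$, $1/360$ and $1/360$. These values are chosen for the following property.

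\begin{lemma}\label{clusters}
In the coordinates of any zone, a red three-term progression in $[0,\alpha_4]$ has common difference less than $1/108$ in absolute value.
\end{lemma}
\begin{proof}
For each $j\ge0$, the interval $[0,(2/3)^j]$ is a zone with origin $0$, so $(2/3)^j[\alpha_3,\alpha_4]$ is blue. The point $0$ is also blue. The reds in $[0,\alpha_4]$ therefore lie in the intervals
\[ J_j=(2/3)^j\left(\tfrac{359}{540},\tfrac{369}{540}\right),\qquad j\ge0. \]
Each has length at most $1/54$, so it is enough to show that all three terms lie in the same one.

As $359/369>35/36$, we can dilate so that the interval holding the largest term lies in $(35,36)$. The next two intervals then lie in $(70/3,24)$ and $(15,16)$, and all later ones in $(0,32/3)$. The middle term exceeds $35/2$. If it were in $(70/3,24)$, the smallest term would be in $(32/3,13)$, which has no reds. So it shares an interval with the largest term. The smallest term then exceeds $34$, and lies in that interval too.
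\end{proof}

\subsection{Proof there is no $(3,9000)$-AP}
\begin{theorem}
This colouring has no $(3,9000)$-AP. Hence neither $(3,9000)$ nor $(3,30000)$ is findable.
\end{theorem}
\begin{proof}
Suppose there is one, with $|d|\le3$. As before its blue terms lie in an interval of length $3$, so $|d|\le3/8999<w$. Apply Lemma~\ref{zoom} and work in the coordinates of $Z$.

If $Y$ is one of the two short children, then $|h|>1/25920$, so the blue terms span more than $8999/25920>1/3$. But (ii) confines them to $[\alpha_2,1]$, which has length less than $1/3$.

So $Y=[0,2/3]$ and $|h|>1/108$. If $h>0$, then (ii) confines the blue terms to $[z,1]$, which is again too short. If $h<0$, the three red terms lie in $[z,z+3w]\subset[0,\alpha_4]$, contrary to Lemma~\ref{clusters}.
\end{proof}

We finish with the densities. Each subdivision adds blue and red length in the ratio $113:5$, so the blue density tends to $\frac16\left(1+2\cdot\frac{113}{118}\right)=\frac{86}{177}$. The colouring is therefore a counterexample for every $\delta<86/177\approx0.486$, a range that includes the range $\delta<2/95$ obtained in \cite{mandache}.

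\end{document}
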